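\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newenvironment{proof}{\noindent{\bf Proof.}\ }{\hfill$\blacksquare$\bigskip}

\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{A short proof that few probes miss the largest cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Feige, Gamarnik, Neeman, R\'acz, and Tetali proved that an algorithm that probes $n^{\delta}$ pairs of vertices of $G_{n,\frac12}$ in constantly many rounds, with $\delta<2$, can only find cliques that are smaller than the largest one by a constant factor. We prove this in half a page, using one greedy matching and one union bound, and with no restriction on the number of rounds. A separate argument gives a short proof of the tight bound $(1+\delta/2+o(1))\log n$, obtained recently by Roy Choudhury and Rao.
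\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose that a graph $G$ drawn from $G_{n,\frac12}$ is hidden from an algorithm, which may \emph{probe} a pair of vertices to learn whether it is an edge. Computation is free, but at most $n^{\delta}$ probes are allowed, where $\delta<2$. The largest clique of $G$ typically has about $2\log n$ vertices, with logarithms taken to base~2 throughout. Can the algorithm output a clique of nearly this size?

\begin{remark}
Allowing more probes can only help the algorithm, so we assume $1\le\delta<2$.
\end{remark}

A natural strategy from~\cite{FGNRT} falls short. It grows a clique greedily until about $n^{\delta/2}$ common neighbors are left, and then probes every pair among them. The two stages contribute about $(1-\delta/2)\log n$ and $\delta\log n$ vertices, for a total of $(1+\delta/2)\log n$.

An algorithm works in $\ell$ \emph{rounds} if it submits its probes in $\ell$ batches, each chosen using the answers to the earlier batches. Let $\alpha_\star(\delta,\ell)$ be the supremum of those $\alpha$ for which, for all large $n$, some $\ell$-round algorithm with at most $n^\delta$ probes outputs a clique of size at least $\alpha\log n$ with probability at least $1/2$. We write $\ell=\infty$ when the number of rounds is unrestricted, so that $\alpha_\star(\delta,\ell)\le\alpha_\star(\delta,\infty)$. The following is the main theorem of Feige, Gamarnik, Neeman, R\'acz, and Tetali~\cite{FGNRT}, together with its extension to $\ell=\infty$ by Alweiss, Ben Hamida, He, and Moreira~\cite{ABHM}. Our purpose is to give it a simpler proof.

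\begin{thm}\label{thm:main}
If $\delta<2$, then $\alpha_\star(\delta,\ell)<2$ for every $\ell$, including $\ell=\infty$.
\end{thm}

The idea is to modify the usual first moment bound $n^k2^{-\binom k2}$ for cliques of size $k$. A probed pair can be named by the time of its probe, which has about $n^\delta$ possible values instead of $n^2$. We name $m$ disjoint pairs of the clique in this way, taking the earliest ones available, and save a factor of $n^{(2-\delta)m}$. In exchange we give up the pairs among these $2m$ vertices, which costs a factor of $2^{\binom{2m}{2}}$. When $m$ is a small multiple of $\log n$, the saving exceeds the cost.

Section~\ref{sec:upper} contains the entire proof of Theorem~\ref{thm:main}, in the explicit form $\alpha_\star(\delta,\infty)\le 2-(2-\delta)^2/8$. It relies on no outside result. Section~\ref{sec:tight} is not needed for Theorem~\ref{thm:main}. There we use a second argument to show that the strategy above is optimal to leading order, and we recover the closed-form upper bounds of~\cite{FGNRT} for every $\ell$.

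\subsection{Related work}

The proof in~\cite{FGNRT} singles out one round of the algorithm, and counts the sets in which many pairs have been probed by the end of that round. Each such set is described by a matching of probed pairs and a list of leftover vertices, and we borrow this description. To guarantee a large matching, that proof solves an extremal problem using the Gallai--Edmonds decomposition. Feige and Ferster~\cite{FF} sharpened the bounds for two and three rounds.

Alweiss et al.~\cite{ABHM} proved that $\alpha_\star(\delta,\infty)\le 1+\sqrt{1-(2-\delta)^2/2}$, crediting the main idea to Huy Pham. They adapt an argument of Conlon, Fox, Grinshpun, and He~\cite{CFGH}, which assigns evolving weights to vertex sets and bounds the expected total weight by a recursion, summing at each level over the time of a critical probe; see also~\cite[Appendix~C]{Xin}. Cs\'oka and Pongr\'acz~\cite{CP} reproved the same bound by choosing a matching in the clique that is anti-lexicographically minimal with respect to the order of the probes, and analyzing it by switching edges. Their proof is the closest to that of Section~\ref{sec:upper}. Our simplification is that Theorem~\ref{thm:main} needs no extremal property of the matching. The greedy matching suffices, and the weights, the recursion, and the switching all disappear. The price is that Section~\ref{sec:upper} yields $(2-\delta)^2/4$ in place of $(2-\delta)^2/2$ under the square root.

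Roy Choudhury and Rao~\cite{RR} recently proved that $\alpha_\star(\delta,\infty)=1+\delta/2$, in a form that is more general and more precise than ours. Section~\ref{sec:tight} has the same outline as their proof: vertices are classified by whether they lie in more than about $n^{\delta/2}$ probes, and the clique is split into a part of size about $\log n$, which has few common neighbors, and a part whose pairs are still unprobed. Their main step is an information-theoretic count of the possible first parts~\cite[Lemma~3.1 and Section~4]{RR}. We avoid that step by trapping the first part in a single set of $n^{\delta/2+o(1)}$ vertices. This trapping is in the spirit of the container method, and cliques in the set are then counted by the classical method of Kleitman and Winston~\cite{KW}.

\section{Upper bounds}\label{sec:upper}

Write $L=\log n$, fix $\alpha>1$, and let $k=\lceil\alpha L\rceil$. We may assume that the algorithm is deterministic (fix its best random bits), never repeats a probe, and outputs $k$ vertices. We also let it finish by probing the remaining pairs of its output, and pad its run to exactly $q=\lfloor n^\delta\rfloor+\binom k2$ probes $e_1,\ldots,e_q$. Note that $\log q=\delta L+o(1)$. A clique is \emph{found} if all its pairs are probed. It suffices to bound the probability that a clique of size $k$ is found.

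\begin{definition}
Given a set of times $T\subseteq\{1,\ldots,q\}$ and a set of vertices $W$, the probe $e_t$ is \emph{marked} if both its endpoints lie in $W\cup\bigcup_{s\in T,\,s<t}e_s$.
\end{definition}

\begin{thm}\label{thm:count}
For every positive integer $m\le k/2$, the probability that a clique of size $k$ is found is at most
\[
q^m\,n^{k-2m}\,2^{-N},\qquad\text{where } N=\binom k2-\binom{2m}2 .
\]
\end{thm}

\begin{proof}
Call $(T,W)$ \emph{lucky} if at least $N$ probes are marked and the first $N$ of them are edges. For fixed $(T,W)$, whether a probe is marked is known before it is answered, and each answer is a fresh fair coin. Hence $(T,W)$ is lucky with probability at most $2^{-N}$. By the union bound, it is enough to show that whenever a clique $K$ of size $k$ is found, some $(T,W)$ with $|T|=m$ and $|W|=k-2m$ is lucky.

Go through the probes in order, and select each one that lies in $K$ and is disjoint from those already selected. Stop after $m$ selections; this point is reached because all pairs of $K$ are probed. Let $T$ be the times of the selected probes, and let $W$ be the vertices of $K$ that they do not cover.

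Every marked probe lies in $K$ and so is an edge. Moreover, each of the $N$ pairs $\{x,w\}\subseteq K$ with $w\in W$ is marked. This is clear if $x\in W$. Otherwise $x$ lies in a selected probe $e_s$, and $\{x,w\}$ is probed after time $s$, since it would have been selected had it come earlier. Thus $(T,W)$ is lucky.
\end{proof}

Theorem~\ref{thm:main} now follows by choosing $m$.

\begin{cor}\label{cor:quant}
For $1\le\delta<2$,
\[
\alpha_\star(\delta,\infty)\le 1+\sqrt{1-\frac{(2-\delta)^2}{4}}\le 2-\frac{(2-\delta)^2}{8}.
\]
\end{cor}

\begin{proof}
Take $m=\lfloor(2-\delta)L/4\rfloor$. The logarithm of the bound in Theorem~\ref{thm:count} is
\[
kL-\frac{k^2}{2}-(2-\delta)mL+2m^2+O(L)
=\left(\alpha-\frac{\alpha^2}{2}-\frac{(2-\delta)^2}{8}\right)L^2+O(L).
\]
This tends to $-\infty$ when $(\alpha-1)^2>1-(2-\delta)^2/4$. The second inequality follows from $\sqrt{1-y}\le1-y/2$.
\end{proof}

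\section{The tight upper bound}\label{sec:tight}

In this section we give a short proof of the following result.

\begin{thm}[Roy Choudhury and Rao~\cite{RR}]\label{thm:tight}
For $1\le\delta<2$ we have $\alpha_\star(\delta,\infty)\le1+\delta/2$.
\end{thm}

We keep the conventions of Section~\ref{sec:upper}, fix $\alpha$ with $1+\delta/2<\alpha<2$, and take $n$ large. Set
\[
D=\lceil\sqrt L\,\rceil,\qquad s=\lceil (L+1)/D\rceil,\qquad j=sD,\qquad r=k-j .
\]
Then $L+1\le j\le L+O(\sqrt L)$ and $r=(\alpha-1)L+O(\sqrt L)$.

\begin{definition}
Let $H_t$ be the graph on $\{1,\ldots,n\}$ formed by the first $t$ probes, whatever their answers. The \emph{blocks at time $t$} are the sets $B_t(0),B_t(1),\ldots,B_t(n)$ defined as follows. The block $B_t(0)$ consists of the vertices of degree more than $\sqrt q$ in $H_t$. For a vertex $v$, the block $B_t(v)$ is the neighborhood of $v$ in $H_t$ if $v\notin B_t(0)$, and is empty otherwise.
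\end{definition}

Every block has at most $2\sqrt q$ vertices, and the blocks at time $t$ are determined by the first $t-1$ answers. The next lemma shows that a few blocks capture $j$ vertices of a found clique while the rest of it is still almost unprobed.

\begin{lemma}\label{lem:peel}
Suppose that a clique $K$ of size $k$ is found. Then there are times $1\le t_1\le\cdots\le t_s\le q$, labels $v_1,\ldots,v_s\in\{0,\ldots,n\}$, and a partition $K=J\cup R$ with $|J|=j$, such that $J\subseteq\bigcup_i B_{t_i}(v_i)$ and $R$ spans at most $2Dk$ edges of $H_{t_s-1}$.
\end{lemma}

\begin{proof}
If $U\subseteq K$ meets each block at time $t$ in fewer than $D$ vertices, then $U$ spans at most $2Dk$ edges of $H_t$. Indeed, the vertices of $U\cap B_t(0)$ meet at most $Dk$ pairs of $U$, and every other vertex of $U$ has fewer than $D$ neighbors in $H_t[U]$.

Put $U_0=K$. For $i=1,\ldots,s$, let $t_i$ be the first time at which some block $B_{t_i}(v_i)$ contains at least $D$ vertices of $U_{i-1}$, and delete $D$ such vertices to obtain $U_i$. The time $t_i$ exists by the previous paragraph, since $U_{i-1}$ spans at least $\binom r2>2Dk$ edges of $H_q$. The times are positive, and they are nondecreasing because the sets $U_i$ shrink. Let $R=U_s$ and $J=K\setminus R$. By the choice of $t_s$, every block at time $t_s-1$ meets $R\subseteq U_{s-1}$ in fewer than $D$ vertices, so the previous paragraph applies to $R$.
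\end{proof}

We also need two properties of $G$ that do not involve the algorithm. Their proof is postponed to Section~\ref{sec:cliques}.

\begin{lemma}\label{lem:random}
With probability $1-2^{-\Omega(L^3)}$, both of the following hold.
\begin{itemize}
\item[(a)] For every $1\le M\le n$, every set of at most $M$ vertices contains at most $2^{\frac12\log^2M+O(L^{7/4})}$ cliques.
\item[(b)] Every set of $j$ vertices has at most $L^3$ common neighbors.
\end{itemize}
\end{lemma}

\noindent{\bf Proof of Theorem~\ref{thm:tight}.}
Fix times $t_1\le\cdots\le t_s$ and labels $v_1,\ldots,v_s$, and let $C=\bigcup_iB_{t_i}(v_i)$. The set $C$ is determined by the first $t_s-1$ answers, and $|C|\le2s\sqrt q=2^{\delta L/2+O(\log L)}$. Call a pair $(J,R)$ of disjoint sets of sizes $j$ and $r$ a \emph{candidate} if $J$ is a clique contained in $C$, every vertex of $R$ is adjacent to all of $J$, and $R$ spans at most $2Dk$ edges of $H_{t_s-1}$.

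Let $X$ be the number of candidates. On the event of Lemma~\ref{lem:random}, part~(a) bounds the number of choices for $J$, and part~(b) leaves at most $L^{3r}=2^{O(L\log L)}$ choices for $R$. Outside that event we still have $X\le n^k=2^{O(L^2)}$. Hence
\[
\E X\le 2^{\delta^2L^2/8+O(L^{7/4})}.
\]

Whether a fixed $(J,R)$ is a candidate is determined by the first $t_s-1$ answers together with the status of the pairs that meet $J$. Given this information, the pairs inside $R$ that are not in $H_{t_s-1}$ are still independent fair coins. Summing over $(J,R)$, the probability that $R$ is a clique for some candidate is therefore at most $2^{-\binom r2+2Dk}\,\E X$.

By Lemma~\ref{lem:peel}, if a clique of size $k$ is found, then this last event occurs for some choice of times and labels. There are at most $(q(n+1))^s=2^{O(L^{3/2})}$ choices. The probability of finding a clique of size $k$ is thus at most
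\[
2^{\left(\delta^2/8-(\alpha-1)^2/2\right)L^2+O(L^{7/4})},
\]
which tends to $0$ because $\alpha-1>\delta/2$.
\hfill$\blacksquare$

\subsection{Bounding the number of cliques in a small set}\label{sec:cliques}

Here we prove Lemma~\ref{lem:random}. The only outside result used is Hoeffding's inequality~\cite{Hoe}: among $b$ independent fair coins, more than $(\frac12+\eta)b$ come up heads with probability at most $e^{-2\eta^2b}$.

\bigskip
\noindent{\bf Proof of Lemma~\ref{lem:random}.}
Since $j\ge L+1$, part~(b) fails with probability at most $n^j(n2^{-j})^{\lceil L^3\rceil}=2^{-\Omega(L^3)}$.

For part~(a), let $\rho=\frac12+L^{-1/4}$ and $u_0=L^{7/4}$. The probability that some set of $u\ge u_0$ vertices spans more than $\rho\binom u2$ edges is at most
\[
\sum_{u_0\le u\le n}n^ue^{-u(u-1)/\sqrt L}=2^{-\Omega(L^3)} .
\]
Suppose that no such set exists. Then for $x\ge2u_0$, every nonempty set $U$ with $|U|\le x$ contains a vertex with at most $\rho x$ neighbors in $U$. (For $|U|<u_0$ this holds because $u_0\le\rho x$.)

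Let $z(x)$ be the largest number of cliques, including the empty one, in a set of at most $x$ vertices. Remove vertices as above one at a time, and charge each nonempty clique to the first of its vertices to be removed. This gives
\[
z(x)\le 1+x\,z(\rho x)\le 2x\,z(\rho x)\qquad\text{for }x\ge2u_0,
\]
while $z(x)\le2^{2u_0}$ for $x<2u_0$. Iterating, with $\lambda=\log(1/\rho)=1-O(L^{-1/4})$, we obtain
\[
\log z(M)\le 2u_0+\sum_{0\le i\le(\log M)/\lambda}(1+\log M-i\lambda)
\le\frac{\log^2M}{2\lambda}+O(L^{7/4}).
\]
Since $\log M\le L$, the right side is $\frac12\log^2M+O(L^{7/4})$.
\hfill$\blacksquare$

\subsection{Explicit upper bounds for constant $\ell$}\label{sec:explicit}

We close by deriving the two closed-form bounds of~\cite{FGNRT}.

\begin{cor}
For $1\le\delta<2$ and every positive integer $\ell$,
\[
\alpha_\star(\delta,\ell)\le2-\delta\left(1-\frac\delta2\right)^{\ell}
\qquad\text{and}\qquad
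\alpha_\star(1,\ell)\le2^{1-1/(2^\ell-1)} .
\]
\end{cor}

\begin{proof}
Put $x=1-\delta/2$, so that $\delta x\le1/2$. For $\ell\ge3$ we have $\delta x^\ell\le x^2/2=(2-\delta)^2/8$, so the first bound already follows from Corollary~\ref{cor:quant}. For $\ell\ge2$ both bounds follow from Theorem~\ref{thm:tight}, because $\delta x^\ell\le x$ and $3/2<2^{2/3}$.

For $\ell=1$ both bounds follow from $\alpha_\star(\delta,1)\le\delta$, which we now verify. Let $\alpha>\delta$ and $k=\lceil\alpha L\rceil$. The probes of a deterministic one round algorithm form a fixed graph $H$ with at most $n^\delta$ edges. Given the answers, an output with two or more unprobed pairs is a clique with probability at most $1/4$. Any other correct output of size $k$ contains $m=\lfloor(k-1)/2\rfloor$ disjoint edges of $H$ whose endpoints form a clique in $G$. Such edges exist with probability at most $n^{\delta m}2^{-\binom{2m}2}=o(1)$. So the algorithm succeeds with probability at most $1/4+o(1)$.
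\end{proof}

\end{document}
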